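\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\dto{\stackrel{d}{\rightarrow}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf A Short Proof of the Central Limit Theorems\\ for Super-OU Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorems of Ren, Song and Zhang for supercritical
super-OU processes with a finite second moment. One argument covers the small, critical and large
branching rates. It gives their joint limit and applies to every test function that is square
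integrable for the invariant law. The main tool is a second order expansion of the characteristic
exponent whose error is small, relative to the variance, uniformly in time. The proof needs no
backbone, excursion measure, stochastic integral or martingale central limit theorem.
\end{abstract}

\section{Introduction}

\subsection{Model}

Fix an integer $d\ge1$ and constants $b,\sigma>0$. Let $\xi$ be the Ornstein-Uhlenbeck (OU)
process on $\R^d$ generated by
$$
L=\tfrac12\sigma^2\Delta-bx\cdot\nabla,
$$
and let $\{T_t\}$ be its semigroup. The branching mechanism is
$$
\psi(\lambda)=-\alpha\lambda+\psi_0(\lambda),\qquad
\psi_0(\lambda)=\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda y}-1+\lambda y)\,n(dy),
$$
with $\alpha>0$, $\beta\ge0$ and a measure $n$ on $(0,\infty)$. We assume that
\begin{equation}\label{A}
A:=2\beta+\int_{(0,\infty)}y^2\,n(dy)\in(0,\infty).
\end{equation}

For a finite measure $\nu$ on $\R^d$, write $\langle g,\nu\rangle=\int g\,d\nu$ and
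$\|\nu\|=\langle1,\nu\rangle$. The super-OU process $(X_t,\P_\nu)$ is the right continuous Markov
process on finite measures such that, for bounded Borel $g\ge0$,
\begin{equation}\label{def}
\P_\nu e^{-\langle g,X_t\rangle}=e^{-\langle u_t,\nu\rangle},\qquad
u_t=T_tg-\int_0^tT_{t-q}\,\psi(u_q)\,dq.
\end{equation}
Here $u$ is the unique nonnegative locally bounded solution of the second equation; see \cite{Li}.
The symbol $\P_\nu$ also denotes expectation, and $\{\cF_t\}$ is the filtration of $X$. The
nonnegative martingale $W_t:=e^{-\alpha t}\|X_t\|$ has an almost sure limit $W_\infty$. The
extinction event is $\cE:=\{\lim_{t\to\infty}\|X_t\|=0\}$.

Our aim is a simpler proof of the limit theorems for $\langle f,X_t\rangle$ obtained by Ren, Song
and Zhang \cite{RSZ}.

For branching processes with finitely many types, such theorems are due to Kesten and Stigum
\cite{KS} and Athreya \cite{Ath69,Ath71}; martingale methods were used in \cite{AK,Jan}. The OU
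models were first treated by Adamczak and Mi{\l}o\'s \cite{AM} and Mi{\l}o\'s \cite{Mi}. The paper
\cite{RSZ} obtains non-degenerate limits from a second moment alone. It uses the backbone
decomposition and pointwise estimates on $T_t$. In the critical case it also needs a long recursion
to verify a Lindeberg condition.

Several other methods have appeared since. In \cite{RSZ2}, excursion measures replace the backbone,
and a joint limit theorem is proved for a class of symmetric motions. Ren, Song, Sun and Zhao
\cite{RSSZ,RSSZ2} obtain stable limits for super-OU processes of infinite variance. They derive an
integral equation for the characteristic exponent and, like Marks and Mi{\l}o\'s \cite{MM}, add up a
growing number of unit time increments. Yang \cite{Yang} treats non-local branching by combining a
L\'evy-Khintchine representation with stochastic integrals. That paper assumes uniform convergence
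of the mean semigroup, which fails for the OU process. For particle systems, see also \cite{DH}, and
\cite{CZ}, where Stein's method is used under a fourth moment condition.

The closest earlier work is \cite{RSSZ,RSSZ2}. From it we take the use of the complex integral
equation, which we prove afresh in Lemma \ref{lem:U}, and the idea of discarding very early and very
late times. The new ingredient is Lemma \ref{lem:key}, an expansion of the characteristic exponent
that is uniform in the length of the time interval. It shows that a martingale increment which
starts late is asymptotically conditionally Gaussian, \emph{however long it lasts}. Two increments,
over $[\sqrt t,t]$ and $[t,2t]$, then give all the central limit theorems. There is no sum of
increments to control, no Lindeberg condition, and no separate argument for the critical case. We
also avoid pointwise decay estimates for $T_t$: from time $1$ on, the mean measure of $X$ is
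dominated by a multiple of the invariant law, so integral norms suffice.

Besides \eqref{def} and the Markov property, the only facts about superprocesses that we quote are
the mean and variance formulas \eqref{mom}.

\subsection{Eigenfunctions of OU processes}

The invariant density of $\xi$ is
$$
\varphi(x)=\Big(\frac b{\pi\sigma^2}\Big)^{d/2}e^{-b\|x\|^2/\sigma^2}.
$$
We write $\|\cdot\|_k$ for the norm of $L^k(\varphi)$, on which $T_t$ is a contraction. The
normalized Hermite polynomials $\phi_p$, $p\in\mathbb Z_+^d$, of the weight $\varphi$ form an
orthonormal basis of $L^2(\varphi)$. They satisfy $\phi_0=1$ and $T_t\phi_p=e^{-|p|bt}\phi_p$, where
$|p|=p_1+\dots+p_d$; see \cite{MPP}. Let $\cP_N$ be the real span of $\{\phi_p:|p|\le N\}$, and put
$$
\kappa_p:=\alpha-2|p|b,\qquad\text{so that}\qquad 2(\alpha-|p|b)=\alpha+\kappa_p .
$$
For a real Borel function $f\in L^2(\varphi)$, let $a_p=a_p(f):=\int f\phi_p\varphi\,dx$ and
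$\gamma(f):=\inf\{|p|:a_p\ne0\}$, with $\inf\varnothing=\infty$. In the notation of \cite{RSZ},
$$
f_{(s)}:=\sum_{\kappa_p>0}a_p\phi_p,\qquad f_{(c)}:=\sum_{\kappa_p=0}a_p\phi_p,\qquad
f_{(l)}:=f-f_{(s)}-f_{(c)}.
$$
The two sums have finitely many terms. The limiting variances will be
\begin{equation}\label{var}
\sigma_f^2:=A\sum_{\kappa_p<0}\frac{a_p^2}{|\kappa_p|},\qquad
\rho_f^2:=A\sum_{\kappa_p=0}a_p^2,\qquad
\beta_f^2:=A\sum_{\kappa_p>0}\frac{a_p^2}{\kappa_p}.
\end{equation}
They are finite because the nonzero $\kappa_p$ are bounded away from $0$. Each is positive unless
the corresponding part of $f$ vanishes. By Parseval's identity,
$\sigma_f^2=A\int_0^\infty e^{\alpha q}\|T_qf_{(l)}\|_2^2\,dq$, which is the form used in \cite{RSZ}.

\subsection{Main results for super-OU processes}

From now on, $\mu$ is a nonzero finite measure with compact support and $f\in L^2(\varphi)$. We
denote by $W^*$ a random variable with the law of $W_\infty$ under $\P_\mu(\cdot\mid\cE^c)$. Limits
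are taken as $t\to\infty$.

\subsubsection{Large branching rate: $\alpha>2\gamma(f)b$}

If $\kappa_p>0$, then $H^p_t:=e^{-(\alpha-|p|b)t}\langle\phi_p,X_t\rangle$ has a limit $H^p_\infty$,
almost surely and in $L^2(\P_\mu)$; see Lemma \ref{lem:H}.

\begin{thrm}\label{th:lln}
If $\alpha>2\gamma(f)b$, then
$$
e^{-(\alpha-\gamma(f)b)t}\langle f,X_t\rangle\to\sum_{|p|=\gamma(f)}a_pH^p_\infty
\quad\text{in }L^2(\P_\mu).
$$
\end{thrm}

\subsubsection{Small branching rate: $\alpha<2\gamma(f)b$}

\begin{thrm}\label{th:small}
Suppose $\alpha<2\gamma(f)b$, and let $G\sim\cN(0,\sigma_f^2)$ be independent of $W^*$. Under
$\P_\mu(\cdot\mid\cE^c)$,
$$
\Big(W_t,\ \frac{\langle f,X_t\rangle}{\sqrt{\|X_t\|}}\Big)\dto(W^*,G).
$$
\end{thrm}

\subsubsection{The critical case: $\alpha=2\gamma(f)b$}

\begin{thrm}\label{th:crit}
Suppose $\alpha=2\gamma(f)b$, and let $G\sim\cN(0,\rho_f^2)$ be independent of $W^*$. Under
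$\P_\mu(\cdot\mid\cE^c)$,
$$
\Big(W_t,\ \frac{\langle f,X_t\rangle}{\sqrt{t\|X_t\|}}\Big)\dto(W^*,G).
$$
\end{thrm}

\subsubsection{Fluctuations in the large rate case, and the joint limit}

For a general $f$ the centering is random:
$$
C_t(f):=\sum_{\kappa_p>0}e^{(\alpha-|p|b)t}a_pH^p_\infty .
$$

\begin{thrm}\label{th:large}
The following hold under $\P_\mu(\cdot\mid\cE^c)$, with $G$ independent of $W^*$.
\begin{enumerate}
\item[(i)] If $f_{(c)}=0$, then
$\displaystyle\Big(W_t,\ \frac{\langle f,X_t\rangle-C_t(f)}{\sqrt{\|X_t\|}}\Big)\dto(W^*,G)$,
where $G\sim\cN(0,\sigma_f^2+\beta_f^2)$.
\item[(ii)] If $f_{(c)}\ne0$, then
$\displaystyle\Big(W_t,\ \frac{\langle f,X_t\rangle-C_t(f)}{\sqrt{t\|X_t\|}}\Big)\dto(W^*,G)$,
where $G\sim\cN(0,\rho_f^2)$.
\end{enumerate}
\end{thrm}

The last three theorems follow from a single statement.

\begin{thrm}\label{th:joint}
Let $W^*$, $G_1\sim\cN(0,\sigma_f^2)$, $G_2\sim\cN(0,\rho_f^2)$ and $G_3\sim\cN(0,\beta_f^2)$ be
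independent. Under $\P_\mu(\cdot\mid\cE^c)$,
\begin{equation}\label{joint}
\Big(W_t,\ \frac{\langle f_{(l)},X_t\rangle}{\sqrt{\|X_t\|}},\
\frac{\langle f_{(c)},X_t\rangle}{\sqrt{t\|X_t\|}},\
\frac{\langle f_{(s)},X_t\rangle-C_t(f)}{\sqrt{\|X_t\|}}\Big)\dto(W^*,G_1,G_2,G_3).
\end{equation}
\end{thrm}

\begin{remark}\rm
Theorems \ref{th:lln}--\ref{th:large} contain all five theorems of \cite{RSZ}. There $f$ is
continuous with polynomial growth, and $\psi(\infty)=\infty$, which forces $A>0$. The joint
formulation \eqref{joint} comes from \cite{RSZ2}. For the present model, that paper requires
$f\in L^4(\varphi)$ and $\P_{\delta_x}(\|X_t\|=0)\in(0,1)$ for $t>0$. Neither is needed here.
\end{remark}

\section{Preliminaries}

We write $\lesssim$ for an inequality up to a constant factor. The constant may depend on the model,
on $\mu$, and on the integers $m$ and $N$ below. It never depends on a time variable or on the test
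function.

\subsection{Moments}

Put
$$
T^\alpha_t:=e^{\alpha t}T_t,\qquad V_tg:=A\int_0^tT^\alpha_{t-q}\big[(T^\alpha_qg)^2\big]\,dq .
$$
For every finite measure $\nu$ and every bounded real Borel function $g$,
\begin{equation}\label{mom}
\P_\nu\langle g,X_t\rangle=\langle T^\alpha_tg,\nu\rangle,\qquad
{\rm Var}_\nu\langle g,X_t\rangle=\langle V_tg,\nu\rangle ;
\end{equation}
see \cite[Proposition 2.27 and Corollary 2.39]{Li}. The first formula extends to all $g\ge0$ by
monotone convergence. Jensen's inequality gives $V_tg\le Ate^{2\alpha t}T_t(g^2)$, and so
\begin{equation}\label{crude}
\P_\nu\langle g,X_t\rangle^2\le e^{2\alpha t}(\|\nu\|+At)\,\langle T_t(g^2),\nu\rangle .
\end{equation}
By truncation, \eqref{mom} and \eqref{crude} hold whenever $\langle T_t(g^2),\nu\rangle<\infty$.
Since $\varphi$ is invariant, for $g\in L^2(\varphi)$ we have
\begin{equation}\label{V1}
\|V_tg\|_1=A\int_0^te^{\alpha(t-q)}\|T^\alpha_qg\|_2^2\,dq
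=Ae^{\alpha t}\sum_pa_p(g)^2\int_0^te^{\kappa_pq}\,dq .
\end{equation}
The three regimes correspond to the three possible behaviors of the last integral.

\begin{lemma}\label{lem:mom}
Let $t\ge1$ and $m\in\mathbb Z_+$. Then
\begin{align}
\P_\mu\langle|g|,X_t\rangle&\lesssim e^{\alpha t}\|g\|_1
&&\text{for }g\in L^1(\varphi),\label{L1}\\
\P_\mu\langle g,X_t\rangle^2&\lesssim\|g\|_2^2\,e^{\alpha t}\int_0^te^{(\alpha-2mb)q}\,dq
&&\text{for }g\in L^2(\varphi)\text{ with }\gamma(g)\ge m.\label{L2}
\end{align}
\end{lemma}

\noindent\textbf{Proof:}\quad
Started from $x$, the variable $\xi_1$ is normal with mean $e^{-b}x$ and covariance
$\frac{\sigma^2}{2b}(1-e^{-2b})I$. Its density with respect to $\varphi(y)\,dy$ is
$$
(1-e^{-2b})^{-d/2}\exp\Big\{\frac b{\sigma^2}\Big(\|x\|^2-\frac{\|x-e^{-b}y\|^2}{1-e^{-2b}}\Big)\Big\}.
$$
This is bounded uniformly in $y\in\R^d$ and in $x$ in the support of $\mu$. Hence
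$\langle T_t|g|,\mu\rangle\lesssim\|T_{t-1}|g|\|_1=\|g\|_1$, which is \eqref{L1}.

For \eqref{L2}, condition on $\cF_1$ and use \eqref{mom}, \eqref{crude} and \eqref{L1}:
$$
\P_\mu\langle g,X_t\rangle^2
=\P_\mu\langle T^\alpha_{t-1}g,X_1\rangle^2+\P_\mu\langle V_{t-1}g,X_1\rangle
\lesssim\|T^\alpha_{t-1}g\|_2^2+\|V_{t-1}g\|_1 .
$$
The second term obeys the required bound by \eqref{V1}. The first is at most
$\|g\|_2^2\,e^{\alpha t}e^{(\alpha-2mb)(t-1)}$, and
$e^{(\alpha-2mb)(t-1)}\lesssim\int_{t-1}^te^{(\alpha-2mb)q}\,dq$. \hfill$\Box$

\smallskip

The next fact is classical.

\begin{lemma}\label{lem:ext}
$\P_\mu(\cE^c)>0$, and $\cE=\{W_\infty=0\}$ up to a $\P_\mu$-null set.
\end{lemma}

\noindent\textbf{Proof:}\quad
Clearly $\cE\subset\{W_\infty=0\}$. By \eqref{mom}, under $\P_\nu$ the martingale $W_t$ has mean
$\|\nu\|$ and variance at most $A\|\nu\|/\alpha$. The same is then true of $W_\infty$, so the
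Cauchy-Schwarz inequality gives $\P_\nu(W_\infty>0)\ge\|\nu\|/(\|\nu\|+A/\alpha)$. This proves the
first claim. By the Markov property, it also gives
$$
\P_\mu(W_\infty>0\mid\cF_t)\ge\frac{\|X_t\|}{\|X_t\|+A/\alpha}.
$$
On $\{W_\infty=0\}$ the left side tends to $0$ almost surely along rational $t$, by L\'evy's
zero-one law. By right continuity, $\|X_t\|\to0$ there. \hfill$\Box$

\subsection{The characteristic exponent}

The formula for $\psi_0$ makes sense on $\C_+:=\{z:{\rm Re}\,z\ge0\}$. There
$\psi_0''(z)=2\beta+\int y^2e^{-zy}n(dy)$ is continuous and bounded in modulus by $\psi_0''(0)=A$.
Since $\psi_0(0)=\psi_0'(0)=0$, Taylor's formula gives, for $z\in\C_+$ and $a\in\R$,
\begin{equation}\label{psi}
|\psi_0'(z)|\le A|z|,\qquad|\psi_0(z)|\le A|z|^2,\qquad
\big|\psi_0(-ia)+\tfrac A2a^2\big|\le Aa^2\,\omega(|a|).
\end{equation}
Here $\omega(a):=A^{-1}\sup_{-a\le\theta\le a}|\psi_0''(i\theta)-A|$ is nondecreasing, is at most
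$2$, and tends to $0$ as $a\downarrow0$.

We need \eqref{def} for complex $g$. An equation of this kind is proved in the appendix of
\cite{RSSZ}. Here is a short derivation by analytic continuation.

\begin{lemma}\label{lem:U}
Let $g:\R^d\to\C_+$ be Borel with polynomial growth. There is a $\C_+$-valued Borel function
$(t,x)\mapsto U_tg(x)$, with $|U_tg|\le T^\alpha_t|g|$, such that
\begin{equation}\label{U}
\P_\nu e^{-\langle g,X_t\rangle}=e^{-\langle U_tg,\nu\rangle},\qquad
U_tg=T^\alpha_tg-\int_0^tT^\alpha_{t-q}\,\psi_0(U_qg)\,dq
\end{equation}
for every $\nu$ that integrates all polynomials. If $h$ is a real polynomial, then
\begin{equation}\label{first}
|U_t(-ih)+iT^\alpha_th|\le\tfrac12V_th .
\end{equation}
\end{lemma}

\noindent\textbf{Proof:}\quad
For $k\ge1$ let $U^k_tg(x):=k\,\P_{\delta_x/k}\big(1-e^{-\langle g,X_t\rangle}\big)\in\C_+$. As
$e^{-z}$ is $1$-Lipschitz on $\C_+$,
\begin{equation}\label{lip}
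|U^k_tg-U^k_t\tilde g|\le T^\alpha_t|g-\tilde g|,\qquad\text{and in particular}\qquad
|U^k_tg|\le T^\alpha_t|g|.
\end{equation}
We show in three steps that $U_tg:=\lim_kU^k_tg$ exists pointwise and satisfies \eqref{U}.

First let $g\ge0$ be bounded. Then $U^k_tg=k(1-e^{-u_t/k})\to u_t$, and \eqref{U} is \eqref{def}
with the linear part of $\psi$ absorbed into the semigroup by variation of constants.

Next let $g$ be bounded with $\inf{\rm Re}\,g>0$. The function $g_z:={\rm Re}\,g+z\,{\rm Im}\,g$ is
$\C_+$-valued for $z$ in some strip $|{\rm Re}\,z|<\epsilon$. On this strip the maps
$z\mapsto U^k_tg_z(x)$ are holomorphic and bounded by $e^{\alpha t}(1+|z|)\sup|g|$. They converge
for real $z$ by the first step. By Vitali's theorem they converge on the whole strip to a
holomorphic limit. This limit is constant or takes values in the open half plane, so its composition
with $\psi_0$ is holomorphic too. By the same bound, both sides of each identity in \eqref{U},
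written for $g_z$, are holomorphic in $z$. They agree for real $z$, hence also for $z=i$.

For general $g$, put $g_j:=j^{-1}+g\mathbf 1_{\{|g|\le j\}}$. By \eqref{lip},
$U^k_tg_j(x)\to U^k_tg(x)$ as $j\to\infty$, uniformly in $k$. So $U_tg$ exists and equals
$\lim_jU_tg_j$. The functions $|U_qg_j|\le T^\alpha_q(1+|g|)$, for $q\le t$ and $j\ge1$, are bounded
by a single polynomial. Hence \eqref{U} passes to the limit by \eqref{psi} and dominated convergence.

Finally, $|1-e^{iy}+iy|\le y^2/2$ for real $y$, so \eqref{mom} gives
$$
|U^k_t(-ih)+iT^\alpha_th|(x)\le\frac k2\,\P_{\delta_x/k}\langle h,X_t\rangle^2
=\frac12V_th(x)+\frac1{2k}\big(T^\alpha_th(x)\big)^2 .
$$
Letting $k\to\infty$ proves \eqref{first}. \hfill$\Box$

\subsection{An expansion that is uniform in time}

For a real polynomial $h$, define the remainder $R_rh$ by
\begin{equation}\label{R}
U_r(-ih)=-iT^\alpha_rh+\tfrac12V_rh+R_rh .
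\end{equation}
We estimate it by inserting the first order bound \eqref{first} into the equation \eqref{U}.

\begin{lemma}\label{lem:key}
Fix $N$. For all $h\in\cP_N$ and $r\ge0$,
\begin{equation}\label{V2}
\|V_rh\|_2\lesssim\|V_rh\|_1 .
\end{equation}
Moreover, there is a function $\varepsilon_N$ with $\lim_{\delta\downarrow0}\varepsilon_N(\delta)=0$
such that, for all $h\in\cP_N$ and $r\ge1$,
\begin{equation}\label{key}
\|R_rh\|_1\le\delta^2\,\varepsilon_N(\delta),\qquad\text{where }\delta:=\|V_rh\|_1^{1/2}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof:}\quad
Write $h_q:=T^\alpha_qh\in\cP_N$ and $\Phi:=(\sum_{|p|\le N}\phi_p^2)^{1/2}$. By the Cauchy-Schwarz
inequality,
\begin{equation}\label{Phi}
|h_q|\le\|h_q\|_2\,\Phi .
\end{equation}
Minkowski's inequality and \eqref{V1} now give \eqref{V2}:
$$
\|V_rh\|_2\le A\int_0^re^{\alpha(r-q)}\|h_q^2\|_2\,dq\le\|\Phi^2\|_2\,\|V_rh\|_1 .
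$$

Let $r\ge1$, and let $M$ be the measure $Ae^{\alpha(r-q)}\varphi(x)\,dq\,dx$ on $[0,r]\times\R^d$.
By \eqref{V2} and \eqref{V1}, $\|V_qh\|_2\lesssim\|V_qh\|_1\le e^{-\alpha(r-q)}\delta^2$ for
$q\le r$. Thus
\begin{equation}\label{M}
\int h_q^2\,dM=\delta^2,\qquad
\int(V_qh)^2\,dM\lesssim\delta^4\int_0^re^{-\alpha(r-q)}\,dq\lesssim\delta^4 .
\end{equation}
Also, $\|h_q\|_2\le e^{\alpha+Nb}\|h_w\|_2$ whenever $|q-w|\le1$. Square this and integrate in $w$
over a unit subinterval of $[0,r]$ that contains $q$. By \eqref{V1},
\begin{equation}\label{sup}
\|h_q\|_2\le c\,\delta\quad\text{for }0\le q\le r,\qquad\text{where }c:=A^{-1/2}e^{\alpha+Nb}.
\end{equation}

By \eqref{U} and the definition of $V_r$,
$$
R_rh=-\int_0^rT^\alpha_{r-q}\Big[\psi_0\big(U_q(-ih)\big)+\tfrac A2h_q^2\Big]\,dq .
$$
The segment from $-ih_q$ to $U_q(-ih)$ lies in $\C_+$, and has length at most $V_qh$ by
\eqref{first}. So \eqref{psi} gives
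$$
\big|\psi_0\big(U_q(-ih)\big)-\psi_0(-ih_q)\big|\le A\big(|h_q|+V_qh\big)V_qh,\qquad
\big|\psi_0(-ih_q)+\tfrac A2h_q^2\big|\le Ah_q^2\,\omega(|h_q|).
$$
Integrating against the invariant density, we obtain
$$
\|R_rh\|_1\le\int\Big[h_q^2\,\omega(|h_q|)+|h_q|\,V_qh+(V_qh)^2\Big]\,dM
\lesssim\delta^2\,\big\|\Phi^2\omega(c\delta\Phi)\big\|_1+\delta^3+\delta^4 .
$$
For the first term we used $h_q^2\,\omega(|h_q|)\le\|h_q\|_2^2\,\Phi^2\omega(c\delta\Phi)$, which
follows from \eqref{Phi} and \eqref{sup}. For the other two we used \eqref{M} and the Cauchy-Schwarz
inequality. By dominated convergence, $\|\Phi^2\omega(c\delta\Phi)\|_1\to0$ as $\delta\downarrow0$.
\hfill$\Box$

\section{Proofs of the main theorems}

\subsection{The large rate case: Theorem \ref{th:lln}}

\begin{lemma}\label{lem:H}
If $\kappa_p>0$, then $H^p_t$ converges almost surely and in $L^2(\P_\mu)$, and
\begin{equation}\label{tail}
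\P_\mu(H^p_\infty-H^p_s)^2\lesssim e^{-\kappa_ps},\qquad s\ge1 .
\end{equation}
\end{lemma}

\noindent\textbf{Proof:}\quad
By \eqref{mom} and the Markov property, $H^p$ is a square integrable martingale. By \eqref{L1} and
\eqref{V1}, for $s\ge1$ and $r\ge0$,
$$
\P_\mu(H^p_{s+r}-H^p_s)^2=e^{-(\alpha+\kappa_p)(s+r)}\,\P_\mu\langle V_r\phi_p,X_s\rangle
\lesssim e^{-\kappa_p(s+r)}\int_0^re^{\kappa_pq}\,dq\lesssim e^{-\kappa_ps}.
$$
So $H^p$ is bounded in $L^2(\P_\mu)$, and we may let $r\to\infty$. \hfill$\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{th:lln}:}\quad
Let $g:=f-\sum_{|p|=\gamma(f)}a_p\phi_p$ and $\kappa:=\alpha-2\gamma(f)b>0$. By \eqref{L2} with
$m=\gamma(f)+1$,
$$
e^{-2(\alpha-\gamma(f)b)t}\,\P_\mu\langle g,X_t\rangle^2
\lesssim\|g\|_2^2\,e^{-\kappa t}\int_0^te^{(\kappa-2b)q}\,dq\to0 .
$$
Lemma \ref{lem:H} gives the limit of the remaining terms. \hfill$\Box$

\subsection{Increments that start late}

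For a real polynomial $h$, consider the martingale increment
$$
D(h,s,r):=\langle h,X_{s+r}\rangle-\langle T^\alpha_rh,X_s\rangle .
$$
We state its limit in the form familiar from stable convergence \cite{AE}.

\begin{prop}\label{prop}
Fix $N$. Let $h\in\cP_N$, $s\ge1$ and $r\ge1$ depend on $t$ in such a way that
$$
s\to\infty\qquad\text{and}\qquad e^{\alpha s}\|V_rh\|_1\to v\in[0,\infty).
$$
Then, for every bounded $\cF_\infty$-measurable $\eta$ and all real $\cF_s$-measurable $Y_t$,
\begin{equation}\label{peel}
\P_\mu\Big[\eta\,e^{iY_t}\Big(e^{iD(h,s,r)}-e^{-vW_\infty/2}\Big)\Big]\to0 .
\end{equation}
\end{prop}

\noindent\textbf{Proof:}\quad
By \eqref{L1}, $X_s$ almost surely integrates all polynomials. The Markov property, \eqref{U} and
\eqref{R} give
\begin{equation}\label{cf}
\P_\mu\big(e^{iD(h,s,r)}\mid\cF_s\big)
=\exp\Big\{-\tfrac12\langle V_rh,X_s\rangle-\langle R_rh,X_s\rangle\Big\}.
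\end{equation}
Let $\delta^2:=\|V_rh\|_1$. Then $e^{\alpha s}\delta^2\to v$ and $\delta\to0$. By \eqref{L1} and
\eqref{key},
$$
\P_\mu|\langle R_rh,X_s\rangle|\lesssim e^{\alpha s}\delta^2\varepsilon_N(\delta)\to0 .
$$
Next put $g:=e^{\alpha s}V_rh\ge0$. Then $\|g\|_1\to v$, and $\|g\|_2$ stays bounded by \eqref{V2}.
Write
$$
\langle V_rh,X_s\rangle=\|g\|_1W_s+e^{-\alpha s}\big\langle g-\|g\|_1,X_s\big\rangle .
$$
By \eqref{L2} with $m=1$, the last term has second moment
$\lesssim\|g\|_2^2\,e^{-\alpha s}\int_0^se^{(\alpha-2b)q}\,dq\to0$. Hence \eqref{cf} tends to
$e^{-vW_\infty/2}$ in probability. Being bounded by $1$, it also converges in $L^1(\P_\mu)$.

This proves \eqref{peel} with $\P_\mu(\eta\mid\cF_s)$ in place of $\eta$. That is enough, because
$\P_\mu(\eta\mid\cF_s)\to\eta$ in $L^1(\P_\mu)$. \hfill$\Box$

\subsection{The central limit theorems}

\noindent\textbf{Proof of Theorem \ref{th:joint}:}\quad
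Define
$$
Z_t(f):=e^{-\alpha t/2}\Big(\big\langle f_{(l)}+t^{-1/2}f_{(c)}+f_{(s)},X_t\big\rangle-C_t(f)\Big),
\qquad v(f):=\sigma_f^2+\rho_f^2+\beta_f^2 .
$$
Note that $Z_t(f)$ is linear in $f$. We first show that, for every bounded $\cF_\infty$-measurable
$\eta$,
\begin{equation}\label{goal}
\P_\mu\big[\eta\,e^{iZ_t(f)}\big]\to\P_\mu\big[\eta\,e^{-v(f)W_\infty/2}\big].
\end{equation}

\emph{Step 1: $f\in\cP_N$.} For $t\ge4$, put $s:=\sqrt t$, $r:=t-\sqrt t$ and
$$
h:=e^{-\alpha t/2}\big(f_{(l)}+t^{-1/2}f_{(c)}\big),\qquad
\tilde h:=-e^{-\alpha t/2}\sum_{\kappa_p>0}e^{-(\alpha-|p|b)t}a_p\phi_p .
$$
Then $D(\tilde h,t,t)=\sum_{\kappa_p>0}a_pe^{\kappa_pt/2}(H^p_t-H^p_{2t})$, and therefore
\begin{equation}\label{split}
Z_t(f)=\langle T^\alpha_rh,X_s\rangle+D(h,s,r)+D(\tilde h,t,t)
+\sum_{\kappa_p>0}a_pe^{\kappa_pt/2}(H^p_{2t}-H^p_\infty).
\end{equation}
The four terms are the contributions of the time intervals $[0,\sqrt t]$, $[\sqrt t,t]$, $[t,2t]$
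and $[2t,\infty)$. The last tends to $0$ in $L^2(\P_\mu)$ by \eqref{tail}. So does the first, since
\eqref{L2} with $m=\lceil\alpha/(2b)\rceil$ gives
$$
\P_\mu\langle T^\alpha_rh,X_s\rangle^2\lesssim s\,e^{\alpha s}\|T^\alpha_rh\|_2^2
=s\sum_{\kappa_p<0}a_p^2e^{\kappa_pr}+\frac st\sum_{\kappa_p=0}a_p^2\to0 .
$$
For the two middle terms, \eqref{V1} gives
\begin{align*}
e^{\alpha s}\|V_rh\|_1&=A\sum_{\kappa_p<0}a_p^2\,\frac{1-e^{\kappa_pr}}{|\kappa_p|}
+A\,\frac rt\sum_{\kappa_p=0}a_p^2\ \to\ \sigma_f^2+\rho_f^2,\\
e^{\alpha t}\|V_t\tilde h\|_1&=A\sum_{\kappa_p>0}a_p^2\,\frac{1-e^{-\kappa_pt}}{\kappa_p}
\ \to\ \beta_f^2 .
\end{align*}
Apply Proposition \ref{prop} to $D(\tilde h,t,t)$, with the $\cF_t$-measurable variable
$Y_t=D(h,s,r)$. Then apply it to $D(h,s,r)$, with $Y_t=0$ and with $\eta e^{-\beta_f^2W_\infty/2}$
in place of $\eta$. This yields
$$
\P_\mu\big[\eta\,e^{iZ_t(f)}\big]
=\P_\mu\big[\eta\,e^{-\beta_f^2W_\infty/2}e^{iD(h,s,r)}\big]+o(1)
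=\P_\mu\big[\eta\,e^{-v(f)W_\infty/2}\big]+o(1).
$$

\emph{Step 2: $f\in L^2(\varphi)$.} Let $m$ be the least integer with $2mb>\alpha$. For $N\ge m$ put
$f_N:=\sum_{|p|\le N}a_p\phi_p$. By \eqref{L2} with this fixed $m$,
$$
\sup_{t\ge1}\P_\mu\big(Z_t(f)-Z_t(f_N)\big)^2
=\sup_{t\ge1}e^{-\alpha t}\,\P_\mu\langle f-f_N,X_t\rangle^2\lesssim\|f-f_N\|_2^2,
$$
with a constant that does not depend on $N$. As $N\to\infty$, the right side tends to $0$, and
$v(f_N)\to v(f)$ by \eqref{var}. So \eqref{goal} follows from Step 1.

\emph{Step 3: conditioning and normalizing.} Apply \eqref{goal} to
$\theta_1f_{(l)}+\theta_2f_{(c)}+\theta_3f_{(s)}$, with
$\eta=e^{i\theta_0W_\infty}\mathbf 1_{\cE^c}/\P_\mu(\cE^c)$ and $\theta_0,\dots,\theta_3\in\R$. For
this function, $v=\theta_1^2\sigma_f^2+\theta_2^2\rho_f^2+\theta_3^2\beta_f^2$. By L\'evy's
continuity theorem, under $\P_\mu(\cdot\mid\cE^c)$,
$$
\big(W_\infty,Z_t(f_{(l)}),Z_t(f_{(c)}),Z_t(f_{(s)})\big)\dto
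\big(W^*,\sqrt{W^*}\,G_1,\sqrt{W^*}\,G_2,\sqrt{W^*}\,G_3\big).
$$
Since $W_t\to W_\infty$ almost surely, the first coordinate may be replaced by $W_t$. By Lemma
\ref{lem:ext}, $W^*>0$ almost surely. So the continuous mapping theorem allows us to divide the
other three coordinates by $\sqrt{W_t}$, which gives \eqref{joint}. \hfill$\Box$

\medskip

\noindent\textbf{Proof of Theorems \ref{th:small}, \ref{th:crit} and \ref{th:large}:}\quad
Call the last three coordinates on the left of \eqref{joint} $J_1(t)$, $J_2(t)$ and $J_3(t)$. Then
$$
\frac{\langle f,X_t\rangle-C_t(f)}{\sqrt{\|X_t\|}}=J_1(t)+\sqrt t\,J_2(t)+J_3(t).
$$
If $f_{(c)}=0$, then $J_2(t)=0$, and we get Theorem \ref{th:large}(i) with $G=G_1+G_3$. Otherwise
divide by $\sqrt t$. Since $t^{-1/2}(J_1(t)+J_3(t))\to0$ in probability, we get Theorem
\ref{th:large}(ii) with $G=G_2$. Theorems \ref{th:small} and \ref{th:crit} are the cases of (i) and
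(ii) in which $f_{(s)}=0$, so that $C_t(f)=0$ and $\beta_f^2=0$. \hfill$\Box$

\end{document}
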